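\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Imp}{\textsc{ImproveMaxCSP}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calP}{\mathcal P}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}

\title{Local Search Parameterized by Constraint Difference:\\ A Dichotomy for All Finite-Domain CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local search for constraint satisfaction problems (CSPs) in the model of Anand et al. The input includes a set $\calP$ of constraints, and the task is to find an assignment as good as every assignment whose satisfied set differs from $\calP$ in at most $k$ constraints. Anand et al.\ classified the languages formed by one symmetric boolean predicate and its negation patterns, and asked for a classification of all CSPs.

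We prove that the problem is FPT or W[1]-hard for every finite constraint language over every finite domain. For boolean languages we list the tractable cases and solve all of them in time $2^{O(k)}n^{O(1)}$, which is optimal under ETH in the NP-hard cases. The open language $\{x=y,\ x\wedge\neg y\}$ is W[1]-hard.
\end{abstract}

\tableofcontents

\section{Introduction}

Many parameterized algorithms assume that almost all constraints of an instance can be satisfied. Anand, Cohen-Addad, D'Orsi, Gupta, Lee, Panigrahi and Peng~\cite{source} proposed a weaker assumption: we are told, up to $k$ errors, \emph{which} constraints a good assignment satisfies. This raises a question: \emph{for which constraints is such information enough to find an equally good assignment?} Their problem is the following, where $\calC_I(\alpha)$ is the set of clauses of $I$ satisfied by $\alpha$.

\begin{framed}
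\noindent\textbf{Problem:} $\Imp(\Gamma)$

\noindent\textbf{Input:} An instance $I$ over the language $\Gamma$, a set $\calP$ of its clauses, and $k\in\mathbb N$.

\noindent\textbf{Parameter:} $k$

\noindent\textbf{Promise:} Some assignment $\beta$ has $|\calC_I(\beta)\,\Delta\,\calP|\le k$.

\noindent\textbf{Output:} An assignment that satisfies at least as many clauses as every such $\beta$. It need not be close to $\calP$.
\end{framed}

They proved a dichotomy when $\Gamma$ consists of the negation patterns of a single symmetric boolean predicate. We remove all of these restrictions.

\begin{theorem}[Main Theorem (Informal)]
For every finite set $\Gamma$ of relations over a finite domain, $\Imp(\Gamma)$ is either FPT or W[1]-hard.
\end{theorem}

All hardness comes from two gadgets, which we call \emph{conflicts} and \emph{detectors}. When neither exists, an instance splits into a part that linear programming solves and a part that resembles Unique Games with local rewards. For the second part we show that either some piece is irrelevant, or many local gains can be collected at once.

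On the boolean domain the criterion is explicit. There we also improve the running times of~\cite{source}, namely $2^{O(k\log k)}n^{O(1)}$ for conjunctions and $2^{O(k^2)}n^{O(1)}$ for equalities and disequalities, to $2^{O(k)}n^{O(1)}$. Larger domains contain new tractable problems. For example, Unique Games is FPT in this model with three labels and W[1]-hard with four.

\subsection{Related Work and Discussion}

Allowing the output to leave the neighborhood is known as permissive local search~\cite{MS}. Earlier work on CSPs measures distance by the number of changed variables~\cite{KM,Szeider}. When $\calP$ contains all clauses we obtain \textsc{MinCSP}, whose parameterized complexity on the boolean domain was classified by Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{KKPW}. We do not use that classification.

Several of our tools have earlier sources. Two-element sets of minimizers are central to the dichotomy of Thapper and \v Zivn\'y~\cite{TZ}, and Lemma~\ref{lem:descent} is a variant of their connectivity argument. The relation $\sim$ below follows Kolmogorov and \v Zivn\'y~\cite{KZ}. Our two reductions generalize those for 2SAT and All-Equal in~\cite{source}. Splitting a graph along small cuts until it is unbreakable goes back to~\cite{KT,CCHPP}.

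Two questions remain. For larger domains our dependence on $k$ is computable but very large, and we do not know whether $2^{O(k)}$ is always possible. We also do not give a procedure that decides the criterion for a given non-boolean language.

\section{Our Results}

\subsection{Constraint Satisfaction Problems}

A \emph{language} $\Gamma$ is a finite set of relations over a finite domain $D$. A \emph{clause} applies a relation to a tuple of variables, not necessarily distinct. An \emph{instance} is a multiset of clauses, and $\cost(\alpha)$ counts the clauses violated by $\alpha$. An input is \emph{anchored} if it comes with an assignment $\alpha$ such that $\calP=\calC_I(\alpha)$. We write $[\cdot]$ for the indicator of a statement.

Fix an endomorphism $e:D\to D$ of $\Gamma$ with smallest image. Let $\Gamma^*$ be obtained by restricting $\Gamma$ to this image and closing under fixing coordinates to constants and identifying coordinates. When working with $\Gamma^*$, we write $D$ for the image.

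A function is \emph{expressible} if, up to an additive constant, it is the cost of a $\Gamma^*$-instance with nonnegative rational weights, minimized over auxiliary variables. Its set of minimizers is \emph{definable}. We \emph{enforce} a definable set by adding such a function with a sufficiently large weight. A relation is \emph{pp-definable} if it is a projection of the satisfying assignments of a $\Gamma^*$-instance. Nonempty pp-definable relations are definable.

An \emph{edge} is a definable two-element subset of some $D^p$. For oriented edges, write $(a,b)\sim(a',b')$ if $\{(a,a'),(b,b')\}$ is an edge. An edge is \emph{hard} if $(a,b)\sim(b,a)$, and \emph{easy} otherwise.

A \emph{classed set} is a pp-definable $Q\subseteq D^p$ with a partition into classes and an unweighted instance $\Lambda(x,x')$. For $x,x'\in Q$, the least cost of $\Lambda$ must be $0$ if $x,x'$ are in the same class and $1$ otherwise.

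\begin{definition}[Obstructions]
A \emph{conflict} consists of a pp-definable relation $T$, a hard edge $e_1$ and an edge $e_2$ with $|T\cap(e_1\times e_2)|=3$.

A \emph{detector} consists of a classed set, two of its points $x_0,x_1$ in different classes, an edge $\{q_0,q_1\}$, and a weighted instance expressing a function $g(x,x',q)$ such that:
\begin{itemize}
\item[(D1)] $g(x,x',q_j)\ge0$ for $j=0,1$ whenever $x,x'$ are in the same class;
\item[(D2)] $g(x_0,x_0,q_0)=g(x_1,x_1,q_0)=0$, and these two values are attained by assignments that satisfy the same clauses;
\item[(D3)] $\min g(x,x',q_1)<\min g(x,x',q_0)$, where $x$ ranges over the class of $x_0$ and $x'$ over that of $x_1$.
\end{itemize}
\end{definition}

Informally, a detector is undisturbed when both ends of an equality change together, but it can reward cutting that equality.

\subsection{Our Characterization}

\begin{theorem}[Main Theorem (Formal)]\label{thm:main}
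Let $\Gamma$ be a finite language over a finite domain.
\begin{enumerate}
\item If $\Gamma^*$ has no hard edge, optimal assignments can be found in polynomial time.
\item If $\Gamma^*$ has a hard edge but no obstruction, $\Imp(\Gamma)$ is FPT. Assuming ETH, it has no $2^{o(k)}n^{O(1)}$-time algorithm.
\item If $\Gamma^*$ has an obstruction, $\Imp(\Gamma)$ is W[1]-hard, even on anchored inputs.
\end{enumerate}
\end{theorem}

In the next statement we ignore empty relations, and coordinates on which a relation does not depend.

\begin{theorem}\label{thm:bool}
For a boolean language $\Gamma$, the problem $\Imp(\Gamma)$ is solvable in time $2^{O(k)}n^{O(1)}$ in the following cases, and is W[1]-hard otherwise.
\begin{enumerate}
\item All relations contain the all-zero tuple, or all contain the all-one tuple, or all have supermodular indicator functions.
\item Every relation is a conjunction of literals.
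\item Every relation is $x=y$, is $x\ne y$, or has arity at most one.
\end{enumerate}
\end{theorem}

Case 1 is the classical polynomial case of \textsc{MaxCSP}~\cite{Creignou}. The language $\{x=y,\ x\wedge\neg y\}$, left open in~\cite{source}, falls under none of the cases.

\begin{theorem}\label{thm:ug}
Let $H$ be a permutation group on $D$, where $|D|\ge3$. Let $\Gamma$ consist of the relations $y=h(x)$ for $h\in H$ and $x=a$ for $a\in D$. Then $\Imp(\Gamma)$ is FPT if no non-identity element of $H$ fixes two points, and W[1]-hard otherwise.
\end{theorem}

The tractable side includes Multiway Cut with a fixed number of terminals, and the equations $x-y=c$ modulo a fixed integer.

\subsection{Anchors and Cores}

We say that $\beta$ \emph{loses} a clause if $\alpha$ satisfies it and $\beta$ does not. In the \emph{one-sided problem} we are given $\alpha$ and $k\ge1$. We must find an assignment of cost at most $\max\{\cost(\beta),\cost(\alpha)-k\}$ for every $\beta$ that loses at most $k$ clauses.

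\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\Imp(\Gamma)$ reduces to polynomially many anchored inputs with parameter at most $4k+1$.
\item[(b)] If the one-sided problem for $\Gamma^*$ is FPT, then so is $\Imp(\Gamma)$.
\item[(c)] A $\Gamma^*$-instance can be turned into a $\Gamma$-instance of linear size with the same optimum. Its assignments extend to the new instance with the same costs and distances.
\item[(d)] For each $a\in D^p$, some sum $u_a$ of costs of unary relations of $\Gamma^*$ vanishes exactly at $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use iterative compression~\cite{RSV}. Add the clauses of $\calP$ one at a time, keeping an assignment $\alpha$ that violates at most $k$ of them. If it violates $k+1$, it is within distance $2k+1$ of $\beta$ on these clauses, and one call repairs it. At the end, $\alpha$ is a valid output if it satisfies at least $2k$ clauses outside $\calP$. Otherwise it is within distance $4k$ of $\beta$.

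(b) Take an anchored input. Composing with $e$ never loses a clause. If $e\circ\alpha$ satisfies at least $k$ new clauses, output it. Otherwise $e\circ\beta$ loses at most $2k$ clauses of $e\circ\alpha$, and we solve the one-sided problem with parameter $2k$.

(c) Replace each constant $a$ by a variable $c_a$. For every tuple of every restricted relation, add the corresponding clause on these variables, with multiplicity exceeding the size of the instance. An optimal assignment, composed with $e$, induces an automorphism of the restricted language on the $c_a$. Composing with its inverse gives each $c_a$ the value $a$.

(d) It suffices to treat $p=1$. For $b\ne a$, the map that replaces $a$ by $b$ is not an endomorphism, so it moves some tuple out of its relation. Replacing the entries $a$ of this tuple by a variable gives a unary relation that contains $a$ but not $b$. Sum over $b$.
\end{proof}

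\section{FPT Algorithms for Boolean Languages}\label{sec:boolalg}

In this section we solve cases 2 and 3 of Theorem~\ref{thm:bool}. By Lemma~\ref{lem:basic}(a), the input is anchored at $\alpha$. We write assignments as $\alpha\oplus y$ and the promised one as $\beta=\alpha\oplus y^*$.

By~\cite{NSS}, in time $2^{O(q)}n\log n$ one can list $2^{O(q)}\log n$ boolean colorings $\chi$ of the variables that realize every pattern on every set of $q$ variables. We take $q=rk$, where $r$ is the largest arity. Some $\chi$ then agrees with $y^*$ on the set $W$ of variables of clauses in $\calC_I(\beta)\,\Delta\,\calP$.

For each $\chi$ we minimize a submodular function $h_\chi(y)\ge\cost(\alpha\oplus y)-\cost(\alpha)$, and we return the best assignment found. It suffices to show that $\min h_\chi\le\cost(\beta)-\cost(\alpha)$ for the correct $\chi$.

\begin{theorem}
Case 3 is solvable in time $2^{O(k)}n^{O(1)}$.
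\end{theorem}
\begin{proof}
A binary clause on $u,v$ changes status exactly when $y_u\ne y_v$. Let $\ell(y)$ be the linear change in the cost of unary clauses. Summing over binary clauses, put
\[
h_\chi(y)=\ell(y)+\sum_{uv\in\calP}|y_u-y_v|-\sum_{uv\notin\calP}(\chi_u-\chi_v)(y_u-y_v).
\]
This is a cut function plus a linear function. It is an upper bound because $(\chi_u-\chi_v)(y_u-y_v)\le|y_u-y_v|$. Equality holds if $y_u=y_v$, or if $y$ agrees with $\chi$ at $u$ and $v$. So the bound is tight at $y^*$ for the correct $\chi$.
\end{proof}

Replacing a concave term by a linear bound is the idea of the submodular--supermodular procedure~\cite{NB}. Here color coding makes the bound tight at the unknown solution. The next algorithm is essentially that of~\cite{source}, with a smaller family of colorings.

\begin{theorem}
Case 2 is solvable in time $2^{O(k)}n^{O(1)}$.
\end{theorem}
\begin{proof}
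Let $\mathcal N$ be the set of clauses outside $\calP$ that $\alpha\oplus\chi$ satisfies. For $y\le\chi$, the function
\[
h_\chi(y)=\sum_{C\in\calP}\max_{v\in C}y_v-\sum_{C\in\mathcal N}\ \prod_{v\in C,\ \chi_v=1}y_v
\]
is a submodular upper bound. For the correct $\chi$, let $y$ equal $y^*$ on $W$ and $0$ elsewhere. The first sum counts only clauses that $\beta$ loses, and the second counts all clauses that $\beta$ gains.
\end{proof}

\section{FPT Algorithm for Networks}\label{sec:net}

This section solves an abstract problem, to which Section~\ref{sec:red} reduces every language without an obstruction.

\subsection{Preliminaries}

Fix a constant $d$. A \emph{network} has \emph{ports}, each with at most $d$ possible labels, and a current labeling $\alpha$. A \emph{block} is a set of at most $d$ ports together with a set of \emph{safe} labelings that includes $\alpha$. There are two kinds of blocks:
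\begin{itemize}
\item a \emph{pin} has one port, and only $\alpha$ is safe;
\item in a \emph{bijective} block, each label of each port occurs in exactly one safe labeling. A bijective block with one port is called \emph{free}.
\end{itemize}
A \emph{gadget} $C$ has at most $d$ ports, partitioned into blocks that belong to $C$ alone. It has an integer cost function $\phi_C$, with $\phi_C\le0$ whenever all its blocks are safe. Blocks that belong to no gadget are \emph{frozen}, and we only consider labelings under which frozen blocks are safe. Put $\Phi=\sum_C\phi_C$.

A \emph{patch} is a connected set of ports and blocks that contains the ports of each of its blocks. A labeling that is safe on a patch is determined there by any one of its labels. We require two properties.

\begin{itemize}
\item[(N1)] Every patch is either \emph{rigid}, with $\alpha$ as its only safe labeling, or \emph{full}, with a safe labeling for every label of any of its ports.
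\item[(N2)] Let $\calG$ be a set of gadgets, and let $U$ be a patch that contains every frozen block and every block of $\calG$ that meets it. Let $U_0,U_1$ be disjoint sets of ports of $U$, and $\calH$ a set of blocks of $U$. For safe labelings $\sigma,\sigma'$ of $U$ and a labeling $\mu$, let $g(\sigma,\sigma',\mu)$ be the minimum of $\sum_{C\in\calG}\phi_C$ over labelings that equal $\sigma$ on $U_0$, $\sigma'$ on $U_1$ and $\mu$ outside $U$, and are safe on $\calH$.

Call $\mu_0$ \emph{flat} if it is safe on the blocks of $\calG$ outside $U$, and $g(\tau,\tau,\mu_0)=0$ for every safe labeling $\tau$ of $U$. Then for every flat $\mu_0$ and every $\mu$,
\[
g(\sigma,\sigma',\mu)\ \ge\ g(\sigma,\sigma',\mu_0)+\min_\tau g(\tau,\tau,\mu).
\]
\end{itemize}

Given $K,B\ge1$, a \emph{move} is a labeling with at most $K$ unsafe blocks. A \emph{win} is a labeling with $\sum_C\min\{\phi_C,B\}\le-K$.

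\begin{theorem}\label{thm:net}
For networks with (N1) and (N2), an algorithm that is FPT in $K+B$ finds either a win or a labeling $\gamma$ with $\Phi(\gamma)\le\Phi(\beta)$ for every move $\beta$.
\end{theorem}

Let $n$ be the number of gadgets. In this section, $O(\cdot)$ and $\Omega(\cdot)$ hide factors that depend only on $d,K,B$.

A \emph{node} is a connected component of the ports under the frozen blocks. Let $G$ be the incidence graph between nodes and unfrozen blocks, without isolated nodes. The \emph{volume} of a node is its degree, so the total volume is at most $dn$. The volume of a subgraph is the total volume of its nodes, always measured in $G$. The \emph{distance} between two blocks is the least volume of a path joining them.

Let $N_r(C)$ consist of the gadgets reachable from $C$ by steps between gadgets that share a node, where the shared nodes have total volume at most $r$. Then $|N_r(C)|\le F(r)$ for a computable function $F$.

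\subsection{Freezing Irrelevant Gadgets}

Give the blocks distinct powers of two as weights, and let $w(\beta)$ be the weight of the unsafe blocks of $\beta$. A move \emph{improves} $\beta$ if it has no more unsafe blocks than $\beta$ and a lexicographically smaller pair $(\Phi,w)$. A move \emph{marks} a gadget if the gadget has an unsafe block or nonzero cost.

For a radius $\rho$ chosen below, a \emph{witness} for $C$ is a move that marks $C$ and cannot be improved by changing only nodes all of whose gadgets lie in $N_\rho(C)$.

We can find a witness in FPT time if one exists. Enumerate the labels on the nodes of the gadgets in $N_\rho(C)$. These labels determine whether $C$ is marked and whether such an improvement exists. It remains to extend them to a move.

For this we use \textsc{Node Unique Label Cover}: delete at most $K$ vertices of a graph, so that the others can be labeled from given lists in accordance with partial permutations on the edges. This problem is FPT in $K$ and the alphabet size~\cite{CCHPP}. Represent each block by a vertex whose labels are its safe labelings. Protect ports and frozen blocks from deletion by taking $K+1$ copies that are tied together.

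If $C$ has no witness, we delete it and freeze its blocks. The move with least $(\Phi,w)$ does not mark $C$, so it survives with the same cost. Properties (N1) and (N2) persist. Deleted gadgets have cost at most $0$ under all remaining labelings, so a solution for the new network also solves the old one.

Once $n$ is bounded in terms of $K$ and $B$, we minimize $\Phi$ by brute force. It therefore remains to prove the following.

\begin{lemma}\label{lem:bigwin}
There are computable $\rho$ and $n_0$ such that, if $n>n_0$ and every gadget has a witness, we can find a win in FPT time.
\end{lemma}

\subsection{Petals and Wires}

Fix a witness for each gadget. A move that marks more than $\kappa=K(B+2)$ gadgets is itself a win, so assume that no witness does. For a witness, let $S$ be the set of all blocks of its marked gadgets. Its \emph{regions} are the components of $G-S$ adjacent to $S$. The volumes of the regions and the distances between blocks of $S$ form at most $J=(d\kappa)^2+d\kappa$ numbers.

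Given $s$, we will choose $t_1$ large in terms of $s$, then $t_2$ large in terms of $t_1$, and put $s'=t_2^2$. Start from $s=1$, iterate the map $s\mapsto s'$ a total of $J+1$ times, and let $\rho$ be the result. For one of these pairs $(s,s')$, at least $n/(J+1)$ witnesses have none of their numbers in $(s,s']$. We keep only these witnesses.

For each of them, being at distance at most $s$ is an equivalence relation on $S$. Its classes are the \emph{wires}. Distinct wires are at distance more than $s'$. A region is \emph{private} if its volume is at most $s$, and it is then adjacent to just one wire. All other regions have volume more than $s'$.

The \emph{body} of a wire $W$ is the connected subgraph formed by $W$, its private regions, and shortest paths between its blocks. The wire is \emph{constant} if relabeling its private regions can make $W$ and all blocks in these regions safe. A non-constant wire contains an unsafe block.

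The \emph{petal} of $C$ is the smallest set of gadgets marked by its witness that contains $C$ and whose blocks form a union of wires. Greedily select gadgets $C$ with pairwise disjoint sets $N_{(\kappa+1)s}(C)$. This gives $m\ge\varepsilon n$ petals, where $\varepsilon>0$ depends only on $s,d,K,B$. These petals are disjoint, and so are all bodies of their wires. No node in a body belongs to a gadget of another petal. From now on we consider only these petals and their wires.

\begin{lemma}\label{lem:pieces}
Suppose we are given $t\ge1$ and a list of pairs $(\beta,S)$, where $S$ is a set of $O(1)$ blocks containing those unsafe under $\beta$. We can find a set $Z$ of $O(n/t)$ blocks with the following property. For every pair and every component $X$ of $G-Z$, at most one component of $X-S$ has volume at least $t$. If there is one, the restriction of $\beta$ to it extends to a safe labeling of $X$.
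\end{lemma}
\begin{proof}
Start with $Z=\varnothing$, and add $S$ to $Z$ whenever a pair violates the conclusion. Consider the following sums over the components $X$ of $G-Z$:
\[
\sum_X\max\{\lfloor\vol(X)/t\rfloor-1,\,0\}\qquad\text{and}\qquad\sum_{X\text{ rigid}}\lfloor\vol(X)/t\rfloor .
\]
Both are at most $dn/t$, and neither increases. If $X-S$ has two large components, the first sum decreases. If the labeling of a large component does not extend, then by (N1) that component is full and $X$ is rigid, so the second sum decreases.
\end{proof}

Call a petal \emph{profitable} if there is a labeling $\mu$ with two properties. First, $\mu$ has $O(1)$ unsafe blocks, all at distance more than $t_1$ from the blocks of the petal. Second, relabeling the private regions of the petal, while keeping the blocks inside them safe, can make the total cost of the petal negative.

\begin{lemma}\label{lem:profit}
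Given $m/2$ profitable petals and their labelings, we can find a win.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pieces} with $t=t_1$ to the labelings $\mu$ and their sets $S$ of unsafe blocks. Give each component $X$ of $G-Z$ a uniformly random safe labeling, independently.

Fix a petal. A component of $X-S$ that contains one of its nodes is either all of $X$, or is adjacent to $S$ and so has volume more than $t_1$. Hence some safe labeling of $X$ agrees with $\mu$ on all nodes of the petal in $X$. With probability at least $d^{-d\kappa}$, all nodes of the petal receive their labels from $\mu$. By conditional expectations, we can arrange this for $\Omega(m)$ petals.

Relabel the private regions of these petals profitably. Every other gadget is safe or has a block in $Z$. Thus $\sum_C\min\{\phi_C,B\}\le O(n/t_1)-\Omega(\varepsilon n)$. This is at most $-K$ when $t_1$ and then $n_0$ are large enough.
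\end{proof}

\subsection{Arranging Wires in Chains}

\begin{lemma}\label{lem:chains}
All but $O(n/t_2)$ non-constant wires can be divided into $O(n/t_2)$ \emph{chains} with the following properties. Each chain has a \emph{span} $U$, which is a component of $G-\partial U$ for a set $\partial U$ of $O(1)$ blocks. The span has volume less than $t_2$, contains the bodies of the wires of the chain, and has two safe labelings $\sigma,\sigma'$. For each wire $W$ of the chain, with witness $\beta$:
\begin{enumerate}
\item[(i)] $\beta$ equals $\sigma$ or $\sigma'$ on each node of $U$ outside the private regions of $W$;
\item[(ii)] the nodes of $U$ adjacent to $\partial U$ are not private, and their labels under $\beta$ do not depend on $W$;
\item[(iii)] the number of blocks of $W$ unsafe under $\beta$ does not depend on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pieces} with $t=t_2$ to the witnesses and their sets $S$. Call the components of $G-Z$ \emph{pieces}. Discard the $O(n/t_2)$ wires whose bodies meet $Z$.

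Let $W$ be a remaining non-constant wire, with witness $\beta$, in a piece $X$. Its \emph{sides} are the non-private components of $X-S$ adjacent to $W$. At most one side is \emph{large}, meaning that it has volume at least $t_2$. A small side is adjacent to no other wire of $\beta$, so it is a component of $X-W$. It is also adjacent to $Z$, since otherwise it would be a region with volume in $(s,s']$. In particular, distinct sides lie in distinct components of $X-W$.

\emph{Fewer than two sides.} If $W$ had no side, labeling its private regions by $\alpha$ would show that it is constant. Suppose it has a single side $Y$. As $W$ is not constant, $\beta|_Y$ does not extend to a safe labeling of $X$. So $Y$ is small and full, and $X$ consists of $Y$, $W$ and private regions.

In each piece that has such a wire, add one such wire to $Z$ and discard it. These pieces are adjacent to $Z$, so still $|Z|=O(n/t_2)$. The new pieces have volume less than $t_2$, so the conclusion of Lemma~\ref{lem:pieces} persists. The other bodies in $X$ now lie in the full piece $Y$, where a wire with one side is constant. Hence every remaining non-constant wire has at least two sides.

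\emph{Terminals.} Declare the nodes adjacent to $Z$ to be terminals. In each piece of volume more than $s'$, add a minimal set of nodes of total volume more than $d\kappa t_2$ as further terminals. There are $O(n/t_2)$ terminals in all. Discard the wires whose bodies contain one.

Every side contains a terminal. Indeed, a side not adjacent to $Z$ is a region of volume more than $s'$, and the other components of $X-S$ have total volume less than $d\kappa t_2$.

\emph{Paths.} In each piece, contract the bodies of the remaining non-constant wires, and take a minimal tree connecting all terminals. Each wire separates the terminals of its different sides. So it is a vertex of the tree, and its degree is at least its number of sides. Discard the $O(n/t_2)$ wires of degree at least three. The non-terminal vertices of degree two form $O(n/t_2)$ paths.

Orient one such path from left to right, and fix a terminal beyond each end. For a wire $W$ on the path, let $L(W)$ and $R(W)$ be the components of $X-W$ that contain the left and right parts of the tree. They are the only non-private components, and at least one of them is a small side. Define a labeling $\lambda_W$ of $X$ that is safe outside $W$. It equals $\beta$ on small sides and private regions. On the component containing a large side, it is the extension given by Lemma~\ref{lem:pieces}.

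Group the wires of the path by the labels of $\lambda_W$ at the two fixed terminals, by whether $L(W)$ is a small side, and by their number of unsafe blocks. There are $O(1)$ groups. Let $W_0,\dots,W_{l+1}$ be one group, from left to right. Discard $W_0$ and $W_{l+1}$, and let $W_1,\dots,W_l$ be a chain with $\partial U=W_0\cup W_{l+1}$.

The component $U$ of $X-\partial U$ that contains these wires lies in $R(W_0)\cap L(W_{l+1})$. So it contains no terminal and has volume less than $t_2$. Put $\sigma=\lambda_{W_{l+1}}|_U$ and $\sigma'=\lambda_{W_0}|_U$.

For $1\le i\le l$, the labelings $\lambda_{W_i}$ and $\lambda_{W_{l+1}}$ are both safe on $L(W_i)$ and agree at the left terminal. Hence they agree on $L(W_i)$. Likewise $\lambda_{W_i}=\lambda_{W_0}$ on $R(W_i)$. The witness of $W_i$ equals $\lambda_{W_i}$ on $U$, because no other block of its set $S$ is that close to $W_i$. This gives (i). Nodes adjacent to $W_0$ lie in $L(W_i)$ and nodes adjacent to $W_{l+1}$ lie in $R(W_i)$, which gives (ii).
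\end{proof}

Since $s'>2t_2$, a chain contains at most one wire of each petal, and no block is adjacent to the spans of two wires of the same petal.

For a wire $W$ in a chain, let $g_W$ be the function in (N2) for the following data. The set $\calG$ is its petal and $U$ is its span. The sets $U_0$ and $U_1$ are the non-private ports of $U$ that its witness labels by $\sigma$ and by $\sigma'$. The set $\calH$ consists of the blocks of $U$ that are safe under its witness.

\begin{lemma}\label{lem:flat}
There is $L=O(1)$ such that, given a move $\mu$ and a chain, either we find a win or $\mu$ is flat for all but $L$ wires of the chain.
\end{lemma}
\begin{proof}
All but $K$ of the wires belong to petals that are safe under $\mu$. If $\mu$ is not flat for such a wire $W$, then $g_W(\tau,\tau,\mu)<0$ for some $\tau$. A $1/d$ fraction of these wires share the same $\tau$. Relabel $U$ by $\tau$, and relabel their private regions optimally. Each of their petals now costs at most $-1$. Only $K+|\partial U|$ other gadgets can be unsafe, so we have a win if $L$ is large enough.
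\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bigwin}]
We stop whenever Lemma~\ref{lem:flat} gives a win. For a wire $W$ in a chain, put $c(W)=g_W(\sigma,\sigma',\alpha)$, and let $w(W)$ be the weight of its unsafe blocks. Let $L'=d\kappa(L+\kappa)+1$. Call a petal \emph{typical} if each of its non-constant wires $W$ satisfies three conditions:
\begin{itemize}
\item $W$ lies in a chain, and $\alpha$ is flat for $W$;
\item $W$ has distance more than $t_1$ from $\partial U$;
\item the chain has $L'$ \emph{alternatives} for $W$. These are wires $V$ for which $\alpha$ is flat and $(c(V),w(V))$ is lexicographically smaller than $(c(W),w(W))$.
\end{itemize}
Each chain contains $O(F(t_1))$ wires that fail a condition. So for large $t_2$, at least $m/2$ petals are typical. We show that each of them is profitable. Lemma~\ref{lem:profit} then finishes the proof.

Take a typical petal with witness $\beta$ and total cost $f$. Let $W^1,\dots,W^j$ be its non-constant wires, with spans $U^1,\dots,U^j$. By (N2) with $\mu_0=\alpha$, we have $f(\beta)\ge c(W^1)+f(\beta^1)$. Here $\beta^1$ differs from $\beta$ only on $U^1$, where it is a safe labeling modified on the private regions of $W^1$. Repeating this for the other wires gives
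\[
f(\beta)\ge\sum_i c(W^i)+f(\beta^j).
\]
Starting from $\beta^j$, we can make all blocks of the petal safe by relabeling its private regions. The unsafe blocks that remain lie in the sets $\partial U^i$ or in wires of $\beta$ outside the petal. They are at distance more than $t_1$ from the petal. So the petal is profitable if $f(\beta^j)<0$.

Suppose instead that $f(\beta^j)\ge0$, so that $f(\beta)\ge\sum_i c(W^i)$. We will improve $\beta$ locally. Choose an alternative $V^i$ for each $W^i$. Obtain $\mu$ from $\beta$ by making the constant wires of the petal safe and relabeling each $U^i$ as in the witness of $V^i$. By (ii) and (iii), $\mu$ is a move.

Call $V^i$ \emph{bad} if $\mu$ is not flat for it, or if its petal contains a gadget marked by $\beta$. When the other choices are fixed, $\mu$ is fixed outside $U^i$. So by Lemma~\ref{lem:flat}, at most $L+\kappa$ choices of $V^i$ are bad. By a union bound over random choices, we can choose all $V^i$ so that none is bad. They lie in distinct petals, since an unsafe block of one would otherwise prevent flatness for another.

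Relabel their private regions to attain $g_{V^i}(\sigma,\sigma',\mu)$, and call the result $\beta'$. Applying (N2) with $\mu$ as the flat labeling, and using that $\alpha$ is also flat, gives $g_{V^i}(\sigma,\sigma',\mu)\le c(V^i)$. The gadgets marked by $\beta$ outside its petal keep their costs. All other gadgets outside the petals of the $V^i$ are safe. Therefore
\[
\Phi(\beta')\le\Phi(\beta)-f(\beta)+\sum_i c(V^i)\le\Phi(\beta).
\]
The number of unsafe blocks has not increased. If $j\ge1$ and $\Phi(\beta')=\Phi(\beta)$, then $c(V^i)=c(W^i)$ for all $i$, so $w(\beta')<w(\beta)$. If $j=0$, then $f(\beta)\ge0$ shows that the petal had an unsafe block, and again $w$ decreases.

Thus $\beta'$ improves $\beta$. All changes occur within radius $\kappa s+t_2\le\rho$ of the gadget that $\beta$ witnesses. This is a contradiction. All searches above range over sets of bounded size, so the proof is algorithmic.
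\end{proof}

\section{Hardness Proofs}\label{sec:hard}

\subsection{Edges}

Projections of edges are edges or single points. Appending fixed coordinates to an edge gives an edge, which is hard exactly when the original one is.

\begin{lemma}\label{lem:descent}
Let $S$ be definable and $f$ expressible. If $a\in S$ does not minimize $f$ on $S$, there is an edge $\{a,b\}\subseteq S$ with $f(b)<f(a)$. In particular, $S$ is connected by edges.
\end{lemma}
\begin{proof}
For a suitable $\lambda>0$, the minimizers of $f+\lambda u_a$ on $S$ are $a$ and at least one other point. All the other minimizers have a smaller value of $f$. Among the definable subsets of this set that contain $a$ and another point, take a minimal one, $S'$.

Let $b\in S'\setminus\{a\}$. Repeating the first step with $u_b$ on $S'$ shows, by minimality, that some $u_b+\lambda' u_a$ with $\lambda'>0$ is constant on $S'$. So $b$ is the unique maximizer of $u_a$ on $S'$, and $|S'|=2$. For connectivity, take $f=u_b$ for any $b\in S$.
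\end{proof}

\begin{lemma}\label{lem:inter}
If $\{a,b\}$ and $\{a',b'\}$ are edges and an expressible $f$ has $f(a,a')+f(b,b')<f(a,b')+f(b,a')$, then $(a,b)\sim(a',b')$.
\end{lemma}
\begin{proof}
Enforce both edges. Add multiples of $u_a,u_b,u_{a'},u_{b'}$ to make $f(a,a')=f(b,b')$ and $f(a,b')=f(b,a')$.
\end{proof}

The relation $\sim$ is symmetric and transitive, and it is preserved by reversing both edges. So a hard edge is related only to hard edges, and to both of their orientations. This divides the hard edges into \emph{types}. Oriented edges $(a_i,b_i)$ of one type can be \emph{synchronized} into the single edge $\{(a_i)_i,(b_i)_i\}$.

By Lemma~\ref{lem:inter}, every expressible function is \emph{modular} on the product of a hard edge with an easy edge, or with a hard edge of another type. That is, the two sums in the lemma are equal. Also, on any edge $\{q_0,q_1\}$, every rational multiple of $[q=q_1]$ is expressible.

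\subsection{Reductions}

By Lemma~\ref{lem:basic}(c), it suffices to construct instances over $\Gamma^*$. We clear denominators in all weights. A clause is \emph{heavy} if its multiplicity exceeds the total multiplicity of the non-heavy clauses.

\begin{theorem}\label{thm:conflict}
If $\Gamma^*$ has a conflict, $\Imp(\Gamma)$ is W[1]-hard.
\end{theorem}
\begin{proof}
Let $(b,b')$ be the point of $\{a,b\}\times\{a',b'\}$ missing from $T$. The cost of the definition of $T$ is not modular on this product, so both edges are hard and of the same type. Hence some expressible $h$ has $h(a,a')=0$, has $h(b,b')=-1$, and is nonnegative elsewhere.

Given an \textsc{Independent Set} instance with parameter $\ell$, take a copy $h(x_v,y_v)$ for each vertex $v$, and a heavy copy of $T(x_u,y_v)$ for each graph edge $uv$. Anchor at $(x_v,y_v)=(a,a')$. An independent set of size $\ell$ gives a gain of $\ell$ and changes the status of $O(\ell)$ clauses. Conversely, an assignment that gains $\ell$ satisfies the heavy clauses and has at least $\ell$ vertices at $(b,b')$. These vertices are independent.
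\end{proof}

In \textsc{Paired Minimum $st$-Cut}, the arcs of an acyclic digraph are partitioned into $2\ell$ $st$-paths, and also into pairs. The question is whether some $st$-cut touches at most $\ell$ pairs. This problem is W[1]-hard with parameter $\ell$~\cite{KKPW}.

\begin{theorem}\label{thm:detector}
If $\Gamma^*$ has a detector, $\Imp(\Gamma)$ is W[1]-hard.
\end{theorem}
\begin{proof}
Let $Q,\Lambda$ be the classed set. By attaching $x$ and $x'$ through enforced copies of $Q$ and $\Lambda$, we may assume that $g$ depends only on their classes. Put $a=g(x_0,x_1,q_0)$ and $\delta=a-g(x_0,x_1,q_1)>0$. The function
\[
p(x,x',y,y')=\min_{q\in\{q_0,q_1\}}\bigl(g(x,x',q)+g(y,y',q)+\delta[q=q_1]\bigr)
\]
is expressible. Let $b$ bound $|p|$ and $|a|$, and put $M=(4\ell+1)b+1$.

Give each vertex of the digraph a tuple of variables with a heavy copy of $Q$. Fix the source to $x_0$ and the sink to $x_1$. Put $M$ copies of $\Lambda$ on each arc, and one copy of $p$ on each pair of arcs. Let $\theta=2\ell(M+a)-\ell\delta$.

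Consider an assignment that satisfies the heavy clauses, in which $j$ arcs join different classes. Each path contains such an arc, so $j\ge2\ell$. By (D1), the cost is at least $j(M-b)$, which exceeds $\theta$ if $j>2\ell$. If $j=2\ell$, each path passes exactly once from the class of $x_0$ to that of $x_1$, and the $j$ arcs form an $st$-cut. A pair with no cut arc costs at least $0$, a pair with one costs at least $a$, and a pair with two costs at least $2a-\delta$. So cost at most $\theta$ forces the cut to consist of $\ell$ pairs.

Conversely, given such a cut, assigning $x_0$ and $x_1$ to its two sides attains $\theta$. Anchor at the assignment that gives $x_1$ to every vertex except the source. In both assignments, use the extensions from (D2) for pairs with no cut arc. Then statuses differ only at $4\ell$ arcs and their pairs, so we may take $k=O(\ell M)$.
\end{proof}

\begin{lemma}\label{lem:eth}
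If $\Gamma^*$ has a hard edge and ETH holds, $\Imp(\Gamma)$ has no $2^{o(k)}n^{O(1)}$-time algorithm.
\end{lemma}
\begin{proof}
The proof of Lemma~\ref{lem:inter} gives an expressible $f$ with $f(a,b)=f(b,a)<f(a,a)=f(b,b)$ and larger values elsewhere. This is a linear-size reduction from \textsc{MaxCut}, which under ETH cannot be solved in time subexponential in the number of graph edges~\cite{IPZ}. When $k$ is the number of clauses, the output must be optimal.
\end{proof}

\section{Languages without Obstructions}\label{sec:struct}

In this section and the next, $\Gamma^*$ has no obstruction.

\subsection{Structure of Relations}

After splitting its coordinates into two groups, we view a relation as $R\subseteq X\times Y$, with \emph{rows} $R(a,\cdot)$ and \emph{columns} $R(\cdot,c)$.

\begin{lemma}\label{lem:rows}
If $R$ is pp-definable and $\{a,b\}$ is a hard edge, the rows of $a$ and $b$ are equal or disjoint. If they differ and $R\in\Gamma^*$, each of them is closed under easy edges. The same holds for columns.
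\end{lemma}
\begin{proof}
Each row is connected. If one row meets the other but is not contained in it, it contains an edge with exactly one end in the other row. This is a conflict. For $R\in\Gamma^*$, the difference of the indicators of the two rows is constant along easy edges, by modularity.
\end{proof}

A \emph{corner} is a point $(a,c)\in R$ with hard edges $\{a,b\}$ and $\{c,c'\}$ such that $(b,c),(a,c')\notin R$.

\begin{lemma}\label{lem:boxes}
Let $R\in\Gamma^*$ have a corner. Then $R\subseteq\bigcup_i A_i\times A_i'$, where the $A_i$ are disjoint columns, the $A_i'$ are disjoint rows, and all of them are closed under easy edges. If $x\in A_i$ lies on an edge leaving $A_i$, its row is $A_i'$, and symmetrically for columns.

If there are at least two boxes $A_i\times A_i'$, then $R$ equals their union, and the $A_i$ and $A'_i$ partition $X$ and $Y$. Moreover, $X$ is a classed set with classes $A_i$, and every pp-definable subset of $X$ meets none, one or all of the classes.
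\end{lemma}
\begin{proof}
For a corner $(a,c)$, put $A=R(\cdot,c)$ and $A'=R(a,\cdot)$. Both are closed under easy edges. Let $x\in A$. If its row were not contained in $A'$, it would contain an edge leaving $A'$. This edge is hard. Its two columns share $x$, but only one contains $a$, contradicting Lemma~\ref{lem:rows}. So the rows of $A$ lie in $A'$, and likewise the columns of $A'$ lie in $A$.

Let $x\in A$ lie on an edge leaving $A$. By Lemma~\ref{lem:rows}, its row is closed under easy edges. Along hard edges inside $A'$, the columns share $a$ and so are equal. As $A'$ is connected, the row of $x$ is $A'$.

An edge of $R$ that leaves $A\times A'$ must leave both $A$ and $A'$. So both of its projections are hard, and its outer end is again a corner. Since $R$ is connected, such boxes cover $R$.

Suppose there are at least two boxes. By Lemma~\ref{lem:descent}, each point of $A_i$ has an edge into every other $A_j$. So its row is $A_i'$, and $R$ is the union of the boxes. The instance $\Lambda(x,x')=R(x,y)\wedge R(x',y)$ makes every pp-definable $Q\subseteq\bigcup_iA_i$ a classed set.

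Suppose that $Q$ meets $A_1$ and $A_2$ but misses the column of some $y^*$. Lemma~\ref{lem:descent} gives hard edges $\{y^*,y_i\}$ with $y_i\in A_i'$, for $i=1,2$. The cost of $R$ is not modular on the product of either edge with an edge between $A_1$ and $A_2$. So they have the same type, and $q_0=(y^*,y^*)$ and $q_1=(y_1,y_2)$ form an edge. Then
\[
g(x,x',q)=[(x,q^{(1)})\notin R]+[(x',q^{(2)})\notin R]+[q=q_1]-2
\]
is a detector, a contradiction. Taking $Q=\bigcup_iA_i$ shows that no column is empty, and by symmetry no row is empty. Taking $y^*\in A_3'$ shows that a set $Q$ that meets $A_1$ and $A_2$ also meets any third class $A_3$.
\end{proof}

Let $\Pi$ be the set of partitions of $D$ into at least two classes that arise from Lemma~\ref{lem:boxes} with $X=D$. For $\pi\in\Pi$, we call the class $\pi(x)$ the \emph{label} of $x$. Any two labels are joined by an edge, and every such edge is hard. These edges all have one type, because $\Lambda$ is not modular on two of them that share a label.

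\begin{lemma}\label{lem:function}
Let $\pi\in\Pi$, and let $f$ be a function such that $\pi(x)=f(q,y)$ is pp-definable. If $\{q_0,q_1\}$ is a hard edge and $f(q_0,\cdot)$ is onto, then $f(q_0,\cdot)=f(q_1,\cdot)$.
\end{lemma}
\begin{proof}
Let $T(x,x',q)$ state that some $y$ has $\pi(x)=f(q_0,y)$ and $\pi(x')=f(q,y)$. At $q_0$, this is the relation $\pi(x)=\pi(x')$. If the conclusion fails, then by Lemma~\ref{lem:rows} the relation at $q_1$ is disjoint from it, and it is nonempty. The cost of the definition of $T$, minus $[q=q_1]$, is then a detector.
\end{proof}

A coordinate of a relation $R$ is \emph{active} if, for some hard edge $\{a,b\}\subseteq D$ in that coordinate, $[(a,y)\notin R]-[(b,y)\notin R]$ is not constant in $y$. A relation with no active coordinate is \emph{passive}. Unary relations are passive.

\begin{lemma}\label{lem:class}
Every $R\in\Gamma^*$ that is not passive has one of the following forms.
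\begin{itemize}
\item A \emph{link} states that $\pi(x_i)$ and $\pi'(x_j)$ correspond under a bijection, for two coordinates $i\ne j$ and some $\pi,\pi'\in\Pi$.
\item A \emph{box relation} is contained in a \emph{hull} $\hat R=\prod_iA_i$, in which at least two of the $A_i$ are proper subsets of $D$. These are called \emph{atoms}. For each atom $A_i$ there is a hard edge $\{c,c'\}$ on the other coordinates with $R(\cdot,c)=A_i$ and $R(\cdot,c')=\varnothing$. The set $E=\hat R\setminus R$ is invariant under changing one coordinate along a hard edge, and no edge joins $E$ to the complement of $\hat R$.
\end{itemize}
\end{lemma}
\begin{proof}
Split an active coordinate $i$ from the others. The two rows of the hard edge are disjoint, and one of them is nonempty and proper. An edge leaving that row is hard and gives a corner. So Lemma~\ref{lem:boxes} applies.

Suppose that some active coordinate $i$ gives at least two boxes. Then $R$ reads $\pi(x_i)=f(y)$. Let $f$ depend on coordinate $j$, and write $f(p,\cdot)$ for its restriction to $x_j=p$. Walk from any $p$ along edges until this restriction first changes. The last edge is hard. If $f(p,\cdot)$ were not constant, it would be onto by Lemma~\ref{lem:boxes}, contradicting Lemma~\ref{lem:function}. So $f$ depends only on $x_j$. Applying Lemma~\ref{lem:boxes} to coordinate $j$ shows that $R$ is a link.

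Otherwise each active coordinate $i$ gives a single box $A_i\times A_i'$, with both factors proper. The column $A_i$ at a corner provides the edge $\{c,c'\}$. Put $A_j=D$ for inactive $j$.

The relation $R$ is invariant along hard edges in an inactive coordinate, since otherwise some row would be everything. It is also invariant along hard edges inside an atom, since the two rows intersect. Thus $A_i'$, which is the projection of $R$ to the other coordinates, is closed under all one-coordinate edges inside $\prod_{j\ne i}A_j$. So it equals this product, and there is a second atom. By Lemma~\ref{lem:boxes}, a tuple of $\hat R$ lies in $R$ whenever one of its entries is on an edge leaving its atom. Both claims about $E$ follow.
\end{proof}

\begin{lemma}\label{lem:shadow}
If $Q\subseteq D$ is nonempty and pp-definable, its \emph{shadow} $\{(\pi(x))_{\pi\in\Pi}:x\in Q\}$ is a product of pins and bijective blocks.
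\end{lemma}
\begin{proof}
We represent labels by elements of their classes. Then the shadow and its projections are pp-definable. By Lemmas~\ref{lem:rows} and~\ref{lem:boxes}, a non-constant coordinate of any projection is either a function of the other coordinates, or takes all labels independently of them.

Keep one coordinate from each class of non-constant coordinates that are related by bijections. We must show that no kept coordinate is a function $f$ of the others. Suppose one is, and take a minimal set $J$ of arguments for $f$.

If $|J|=1$, each preimage is a single label by Lemma~\ref{lem:boxes}. So $f$ is a bijection, which we have excluded. If $|J|\ge2$, minimality shows that the coordinates in $J$ are independent, and that $f$ remains onto after all but one of its arguments are fixed. Lemma~\ref{lem:function} then shows that $f$ does not depend on any second argument. This contradicts minimality.
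\end{proof}

\subsection{Separating the Passive Part}

The cost of a box relation is $[x\notin\hat R]+[x\in E]$. We call the second summand an \emph{$E$-clause}. It is passive. For any one of its variables, the others can be fixed so that it vanishes identically, by leaving another atom. We first show that $E$-clauses create no new edges.

\begin{lemma}\label{lem:sameedges}
Allowing $E$-clauses in expressible functions does not change the set of edges. Hence Lemmas~\ref{lem:descent} and~\ref{lem:inter} also hold for such functions.
\end{lemma}
\begin{proof}
We show that for every weighted instance with $E$-clauses, a local minimum with respect to the original edges is a global minimum. We use induction on the number of $E$-clauses, starting from Lemma~\ref{lem:descent}.

Write the cost as $f+\lambda[\cdot\in E]$, and suppose that $x$ is a local minimum but not a global one. By adding small multiples of the functions $u_a$, we may assume that $f$ is injective.

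If $x\notin\hat R$, no neighbor of $x$ lies in $E$. Then $x$ is a local minimum of $f$, hence a global one, a contradiction. So $x\in\hat R$. Then $x$ is a local minimum of $f+\lambda[\cdot\notin R]$, hence a global one. Thus $x$ is optimal within $\hat R$, and some better point lies outside $\hat R$.

Follow an $f$-decreasing path from that point to the minimizer $y$ of $f$. The path cannot enter $\hat R$, since it would enter at a point of $R$ better than $x$. So $y\notin\hat R$. If $x\in E$, an $f$-decreasing path from $x$ to $y$ would also pass through a better point of $R$. So $x\in R$. For $\lambda'$ slightly below $f(x)-f(y)$, the only point better than $x$ under $f+\lambda'[\cdot\notin R]$ is $y$. By induction, $\{x,y\}$ is an edge, which contradicts local minimality.

Adding a small multiple of $u_a$, for an optimal assignment $a$, now shows that the optimal assignments of any instance are connected by original edges. If they project onto two points, these points form an original edge.
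\end{proof}

A \emph{passive instance} is a weighted instance of passive clauses and $E$-clauses, with distinct variables in each scope. A \emph{request} is a nonnegative combination of the unary costs of atoms and of classes of partitions in $\Pi$.

\begin{lemma}\label{lem:sep}
Let $\Psi$ be a passive instance.
\begin{enumerate}
\item[(a)] $\Psi$ can be minimized in polynomial time.
\item[(b)] Let $u_v$ be the sum of the clauses at $v$ with their other variables fixed arbitrarily, possibly differently in different clauses. For a request $h_v$, the number $\delta_v=\min(u_v+h_v)-\min u_v$ does not depend on the fixed values. Moreover,
\[
\min_x\Bigl(\Psi(x)+\sum_vh_v(x_v)\Bigr)=\min\Psi+\sum_v\delta_v .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Thapper and \v Zivn\'y~\cite{TZ} proved the following for every finite-valued core language. Either linear programming minimizes its instances in polynomial time, or the language with constants expresses some $f$ whose minimizers are exactly $(a,b)$ and $(b,a)$, with $a\ne b$. Our language is a core because it contains the functions $u_a$. In the second case $\{a,b\}$ is a hard edge. Passivity then makes $f(a,\cdot)-f(b,\cdot)$ constant, which is impossible.

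(b) Give each clause its own copies of the other variables, and change one copy along an edge. If the edge is hard, $u_v$ changes by a constant, so $\delta_v$ is unchanged.

Suppose the edge is easy. For an atom $A$, the clause $R(x_v,q)$ with $q\in\{c,c'\}$ switches between the cost $[x_v\notin A]$ and a constant. The minimum over $x_v$ is modular on the product of $\{c,c'\}$ with the easy edge. So adding a multiple of $[x_v\notin A]$ does not affect how much the minimum changes along the easy edge.

In the same way, a link lets us replace the cost of one class by that of another. The sum of the costs of all classes of a partition is constant, so starting from such sums we can build any request. Hence $\delta_v$ is again unchanged.

Since $D$ is connected, $\delta_v$ does not depend on the fixed values. For the formula, add the requests one at a time, minimizing first over the variable concerned.
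\end{proof}

\section{From CSPs to Networks}\label{sec:red}

\begin{theorem}\label{thm:fpt}
If $\Gamma^*$ has no obstruction, the one-sided problem for $\Gamma^*$ is FPT.
\end{theorem}

We are given $\alpha$ and $k$. Let $\beta$ lose at most $k$ clauses. Let $M$ be the number of clauses and $r$ the largest arity. As $\Gamma^*$ is closed under identifying coordinates, we may assume that each scope has distinct variables.

\subsection{Construction}

Split every box clause into its hull and its $E$-clause. Let $\Psi$ consist of the passive clauses and all $E$-clauses. Let $\Psi^\circ$ omit the $E$-clauses whose hulls $\alpha$ violates. Let $u_v$ be the sum of the clauses of $\Psi^\circ$ at $v$, with the other variables fixed by $\alpha$. The omitted clauses can be made to vanish, so $u_v$ is a valid choice for $\Psi$ in Lemma~\ref{lem:sep}(b).

Each variable $v$ gets a \emph{label port} for each $\pi\in\Pi$, with current label $\pi(\alpha(v))$. For each atom $A$ it also gets two \emph{switch ports}, called \emph{release} and \emph{demand}, both currently off. We write $\alpha$ for the current labeling as well. Let $m_{v,A}$ count the hulls satisfied by $\alpha$ that require $x_v\in A$. A labeling $t$ defines the request
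\[
h_v^t(x)=M\sum_{\pi}[\pi(x)\ne t_{v,\pi}]+\sum_A\bigl(m_{v,A}[\text{release of $A$ is off}]+M[\text{demand of $A$ is on}]\bigr)[x\notin A].
\]

The \emph{terms} of $v$ form a multiset of unary relations. Each passive clause at $v$ that $\alpha$ satisfies gives one term, by fixing its other variables as in $\alpha$. Each atom $A$ occurs a further $m_{v,A}$ times. Let $Q_v$ be the intersection of all terms, and $Q_v'$ the intersection of those of multiplicity more than $3k$. Call $v$ \emph{compatible} under $t$ if some $x\in Q_v'$ has the labels given by $t$ and lies in all demanded atoms.

The blocks of the shadow of each $Q'_v$ are frozen blocks. The gadgets are as follows.
\begin{itemize}
\item The gadget of $v$ has cost $\phi_v(t)=\min(u_v+h_v^t)-u_v(\alpha(v))$. Its blocks are those of the shadow of $Q_v$, and a pin on each switch of $v$.
\item A link satisfied by $\alpha$ is one bijective block on two label ports, and costs $1$ if unsafe.
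\item A link violated by $\alpha$ has two free blocks, and costs $-1$ if the labels satisfy it.
\item A hull satisfied by $\alpha$ has pins on the releases of its atoms, and costs $1$ if any of them is on.
\item A hull violated by $\alpha$ has free blocks on all ports of its variables. It costs $-1$ if its atoms are demanded and its variables are compatible.
\end{itemize}
In all other cases the last four kinds cost $0$. Applying Lemma~\ref{lem:sep}(b) with $E$-clauses made to vanish gives the following fact.

\begin{quote}
$(*)$ If some value lies in given terms and atoms and has given labels, then some such value also satisfies every $E$-clause of $u_v$ that $\alpha(v)$ satisfies.
\end{quote}

By $(*)$, $\phi_v\le0$ when the blocks of its gadget are safe, so this is a network. Also by $(*)$, $\phi_v\le B:=3k\,2^{|D|}$ when $v$ is compatible.

Let $c_0$ count the links and hulls violated by $\alpha$, and put
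\[
\val(t)=\min\Bigl(\Psi+\sum_vh_v^t\Bigr)+c_0+\sum_{C\text{ link or hull}}\phi_C(t).
\]
We can find a minimizer in polynomial time, and its cost in the original instance is at most $\val(t)$. Indeed, a wrong label or an unmet demand is charged $M$. Otherwise every violated link or hull is charged at least once. Lemma~\ref{lem:sep}(b) gives
\begin{equation}\label{eq:val}
\val(t)=\val(\alpha)+\Phi(t)-\Phi(\alpha),\qquad\text{where }\val(\alpha)\le\cost(\alpha).
\end{equation}

\subsection{The Network Properties}

\begin{lemma}\label{lem:axioms}
The network satisfies (N1) and (N2).
\end{lemma}
\begin{proof}
Represent each label port by a variable over $D$. Every block on label ports is then pp-definable, so Lemma~\ref{lem:boxes} gives (N1). A patch that contains a switch has only one port, and (N1) is immediate for it.

Suppose that (N2) fails. Then $g(\sigma,\sigma',\mu)$ is finite, $\sigma\ne\sigma'$, and $U_0,U_1$ are nonempty. So $U$ is full and consists of label ports. We build a detector.

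\emph{The instance.} Take a variable for each label port of $U$ and of $\calG$. Enforce $\calH$ and the frozen blocks of $U$. Add two copies of $U$ with all blocks enforced, and let $x,x'$ be the copies of one fixed port. Enforce that $U_0$ has the labels of the first copy and $U_1$ those of the second.

Call $\mu_0$ and $\mu$ the two \emph{contexts}. A \emph{selector} for an atom $A$ is a tuple $q$ on its edge $\{c,c'\}$. The clause $R(z,q)$ tests $z\in A$ when $q=c$, and is always violated when $q=c'$. We realize the gadgets of $\calG$ as follows.
\begin{itemize}
\item A link is realized by its own clause.
\item The gadget of $v$ gets a variable $x_v$ with the passive clauses of $u_v$. We realize $h_v$ by copies of $\Lambda$ and by selector clauses. Omitting the $E$-clauses changes $\phi_v$ by a constant, by Lemma~\ref{lem:sep}(b).
\item Hulls satisfied by $\alpha$ depend only on the context, and we omit them.
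\item Fix a labeling that attains $g(\sigma,\sigma',\mu)$. A hull violated by $\alpha$ is omitted unless it costs $-1$ there. If it does, give each of its variables $v$ a private copy, enforced to lie in $Q_v'$ and to have the labels of $v$. Fresh selectors enforce the demanded atoms on this copy in context $\mu$, and nothing in context $\mu_0$.
\end{itemize}

Each context fixes the selectors and the label ports outside $U$. For each of them, we choose the two values to be equal or to form a hard edge. Let $g_0$ and $g_1$ be the resulting least costs in contexts $\mu_0$ and $\mu$, as functions of the labels of $x,x'$.

Shift $g_0$ and $g_1$ by constants, so that they count the rewards of the retained hulls in context $\mu$ and no hull rewards in context $\mu_0$. Take the enforcing weights large enough. At $(\sigma,\sigma')$ and at all pairs $(\tau,\tau)$, we then have $g_0\ge g(\cdot,\cdot,\mu_0)$ and $g_1\ge g(\cdot,\cdot,\mu)$. Equality holds for $g_0$ at each $(\tau,\tau)$, where the value is $0$, and for $g_1$ at $(\sigma,\sigma')$. The failure of (N2) therefore gives
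\begin{equation}\label{eq:det}
g_1(\sigma,\sigma')-\min_\tau g_1(\tau,\tau)<g_0(\sigma,\sigma').
\end{equation}

\emph{One selector.} The labels of $x$ and $x'$ change along hard edges of a single type. Resetting a context value whose edge has another type changes $g_1$ by a constant, by modularity, and so preserves \eqref{eq:det}. Reset all such values. By \eqref{eq:det}, some context value still differs. Synchronize the remaining edges into one edge $\{q_0,q_1\}$, and add a multiple of $[q=q_1]$ so that $\min_\tau g_1(\tau,\tau)=0$. Now (D1) and (D3) hold.

\emph{Condition (D2).} Label $U$ by $\tau\in\{\sigma,\sigma'\}$ in context $\mu_0$. By flatness, every gadget of $\calG$ is safe and costs exactly $0$. So links and enforced clauses can be given the same status for both choices of $\tau$.

Consider the gadget of $v$. By $(*)$ and $\phi_v=0$, for each $\tau$ some minimizer of $u_v+h_v$ has $h_v=0$ and satisfies exactly the same clauses of $u_v$ as $\alpha(v)$. Increase the weights of the summands of $h_v$ and of the satisfied passive clauses, and decrease those of the violated passive clauses, by small generic amounts. The two values remain minimizers, with equal costs.

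By Lemma~\ref{lem:sep}(b), the two minima are also equal when the $E$-clauses are omitted. Since the perturbation is generic, the two minimizers without $E$-clauses satisfy the same clauses. Since it is small, they are also minimizers for the original weights. This proves (D2). We have built a detector, a contradiction.
\end{proof}

\subsection{The Algorithm}

We first minimize the passive instance $f=\Psi^\circ+\sum_vh_v^\alpha$. Every assignment has original cost at most $f+c_0$, with equality at $\alpha$. So we are done if $\min f\le f(\alpha)-k$. Assume from now on that this is not the case.

Call a passive clause, link or hull \emph{broken} if $\alpha$ satisfies it and $\beta$ does not.

\begin{lemma}\label{lem:few}
We have $\Phi(\alpha)\ge-2k^2$, and at most $3k$ clauses are broken.
\end{lemma}
\begin{proof}
The number $\phi_v(\alpha)$ is the least change in $f$ that can be obtained by changing $v$ alone. So it exceeds $-k$. For each $v$ with $\phi_v(\alpha)<0$, Lemma~\ref{lem:descent} gives an improving edge at $\alpha(v)$. These edges span a cube.

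Orient the easy edges among them so that none is related by $\sim$ to the reverse of another. This is possible because $\sim$ is symmetric and transitive, and no easy edge is related to its own reverse. Orient the hard edges arbitrarily. By Lemma~\ref{lem:inter} and passivity, $f$ is submodular on the cube.

At least half of the improving steps point in the same direction. Taking these together gains at least the sum of their gains. So there are fewer than $2k$ steps, and $\Phi(\alpha)\ge-2k^2$.

Let $\mathcal N$ be the set of $E$-clauses violated by $\alpha$ and satisfied by $\beta$. Let $\Psi'$ consist of the passive clauses satisfied by both assignments and the $E$-clauses satisfied by $\beta$. Then $\min\Psi'=0$. Apply Lemma~\ref{lem:sep}(b), fixing passive clauses by $\alpha$ and making $E$-clauses vanish. It gives an assignment $\gamma$ that satisfies $\Psi'$ and has $\sum_v h^\alpha_v(\gamma(v))=0$.

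Hence $f(\gamma)\le f(\alpha)+k-|\mathcal N|$, and so $|\mathcal N|<2k$. Every broken clause comes from a clause that $\beta$ loses or from a clause whose $E$-clause is in $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Put $K_1=2k^2+k$ and $K_2=K_1+3k(r+1)$. Define a labeling $t$ as follows. Use the labels of $\beta$. Release $A$ at $v$ if $m_{v,A}>0$ and $\beta(v)\notin A$. Demand the atoms of the hulls that $\beta$ satisfies and $\alpha$ violates. If there are more than $K_2$ such hulls, do so for only $K_2$ of them.

For each $v$, some value has the labels of $\beta(v)$, lies in all atoms that contain $\beta(v)$, and lies in all terms that come from unbroken clauses. To see this, apply Lemma~\ref{lem:sep}(b) to the passive clauses satisfied by both assignments. Fixing the other variables by $\beta$ shows that $\delta_v=0$ for the corresponding request. Fixing them by $\alpha$ then gives the required value.

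By Lemma~\ref{lem:few}, this value lies in $Q'_v$. So $t$ is safe on the frozen blocks, and every variable is compatible. By $(*)$, $\phi_v(t)$ is at most the number of broken clauses at $v$.

Unsafe blocks occur only in gadgets of broken clauses, of their variables, and of the variables of the chosen hulls. So $t$ is a move for $K=d(3k+r(3k+K_2))$, and $K\ge K_1$. If we had to limit the demands, then $\Phi(t)\le3k+3kr-K_2=-K_1$. Otherwise, evaluating at $\beta$ shows that $\val(t)\le\cost(\beta)$.

Apply Theorem~\ref{thm:net}, and in its output turn off the demands of all incompatible variables. These variables become compatible, thanks to the frozen blocks. No gadget becomes more expensive, and now every gadget costs at most $B$. The resulting labeling $t'$ therefore has $\Phi(t')\le\max\{\Phi(t),-K_1\}$. By \eqref{eq:val} and Lemma~\ref{lem:few},
\[
\val(t')\le\max\{\cost(\beta),\ \cost(\alpha)-k\}.
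\]
We output the minimizer in the definition of $\val(t')$.
\end{proof}

\section{Case Distinctions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is no hard edge, every relation is passive. The proof of Lemma~\ref{lem:sep}(a) then applies directly to $\Gamma^*$ and gives part 1. Part 2 follows from Theorem~\ref{thm:fpt}, Lemma~\ref{lem:basic}(b) and Lemma~\ref{lem:eth}. Part 3 follows from Theorems~\ref{thm:conflict} and~\ref{thm:detector}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bool}]
Case 1 is solved by a constant assignment or by submodular minimization. Cases 2 and 3 were solved in Section~\ref{sec:boolalg}.

Suppose that none of the cases applies, and assume for a contradiction that there is no obstruction. No constant map is an endomorphism, so $\Gamma^*$ has domain $\{0,1\}$. Some relation is not supermodular, so $\{0,1\}$ is a hard edge by Lemma~\ref{lem:inter}.

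Apply Lemma~\ref{lem:class}. A passive relation has a modular $0/1$ cost, so it depends on at most one coordinate. A link is $=$ or $\ne$. A box relation has $E=\varnothing$, so it is a conjunction of at least two literals. Since cases 2 and 3 fail, $\Gamma$ contains both a link and a box relation.

The relation that is not supermodular is either $\ne$ or a conjunction with literals of both signs. By fixing coordinates, and enforcing $\ne$ in the first case, we realize the clauses $x=0\wedge q=b$ and $x'=1\wedge q'=b'$ for some bits $b,b'$. Synchronize $q$ and $q'$ into the edge with $q_1=(b,b')$ and $q_0=(1-b,1-b')$. The sum of the two costs, plus $[(q,q')=q_1]-2$, is a detector for the classed set given by the link. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ug}]
Suppose that no non-identity element fixes two points, and take an anchored input. A clause with a repeated variable is then constant or of the form $x=a$. Form a network with one port per variable. A satisfied clause is a pin or a bijective block, and costs $1$ if unsafe. A violated clause has free blocks, and costs $-1$ if satisfied.

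The safe labelings of a patch without pins correspond to the common fixed points of some elements of $H$. This gives (N1). Property (N2) is trivial if $U$ is rigid. If $U$ is full and $\mu_0$ is flat, no gadget of $\calG$ has ports both inside and outside $U$, since some $\tau$ would collect its reward. So $g$ is a function of $(\sigma,\sigma')$ plus a function of $\mu$, and (N2) holds with equality. Now apply Theorem~\ref{thm:net} with $K=k$ and $B=1$.

Conversely, suppose that some $h\ne\mathrm{id}$ fixes two points. Every pair of values is an edge. For distinct $a,b,c$, the cost of equality and Lemma~\ref{lem:inter} give $(a,b)\sim(a,c)\sim(b,c)\sim(b,a)$. So these edges are hard, and the equality relation has a corner. The fixed points of $h$ form a pp-definable set with at least two values but not all of them. By Lemma~\ref{lem:boxes}, $\Gamma^*$ must have an obstruction.
\end{proof}

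\end{document}
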